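\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[Lefschetz theorems for curves with collisions]{Lefschetz theorems for moduli spaces of genus $0$ curves with collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

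\begin{abstract}
The simplicially stable spaces $\Mb_{0,\K}$ are smooth proper compactifications of $\M_{0,n}$ which need not be projective, and may have no nonzero nef divisor class. We prove that their Chow rings still satisfy the mixed hard Lefschetz theorem. For maximal $\K$, we give divisor classes, defined by a single formula for all $\K$, which satisfy the mixed Hodge--Riemann relations as well. Their products are polynomials in $c_1$ and $c_2$. We show that these polynomials give Lefschetz isomorphisms on every compact complex manifold obtained from projective space by simple flips.
\end{abstract}
\maketitle

\section{Introduction}
Blankers and Bozlee~\cite{BB} attach a compactification $\Mb_{0,\K}$ of $\M_{0,n}$ to a simplicial complex $\K$ on the set of markings. The faces of $\K$ are the sets of marked points which are allowed to coincide (see Definition~\ref{def}). These simplicially stable spaces are smooth proper varieties, and they account for all of the smooth stable modular compactifications of $\M_{0,n}$~\cite{MSvAX,BB}.

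When $\K$ is cut out by weights, $\Mb_{0,\K}$ is one of Hassett's spaces~\cite{Hassett}, and so it is projective. In general it is not~\cite[Example 11.1]{MSvAX}, and it can happen that its only nef divisor class is $0$ (Section~\ref{fano}).

The Chow rings of these spaces are known. Keel~\cite{Keel} treated $\Mb_{0,n}$, Hausmann and Knutson~\cite{HK} treated polygon spaces, and Nekrasov and Panina~\cite{NP} treated all maximal $\K$. Newman~\cite{New} recently gave a presentation for every $\K$. We study how much of the Hodge theory of projective varieties survives in these rings.

We first state what happens in the projective case. Write $A^j(X)=H^{2j}(X,\bQ)$. For $X=\Mb_{0,\K}$, this is the rational Chow group in codimension $j$.

\begin{thm}[\cite{DN,Cattani}]\label{classical}
Let $X$ be a smooth projective variety of dimension $d$ whose cohomology is spanned by algebraic cycles. Let $0\leq j\leq d/2$, let $L_0,\dots,L_{d-2j}$ be ample classes, and set $\Omega=L_1\cdots L_{d-2j}$. Then
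\begin{itemize}
\item $\Omega\colon A^j(X)\to A^{d-j}(X)$ is an isomorphism (mixed hard Lefschetz), and
\item $(-1)^j\int_X\Omega u^2>0$ for all nonzero $u\in A^j(X)$ with $L_0\Omega u=0$ (mixed Hodge--Riemann).
\end{itemize}
\end{thm}

Suppose that $\K$ is maximal, meaning that it contains exactly one of any two complementary sets. Fix a marking $0$. Let $\psi$ be the cotangent class at $p_0$, and let $\theta_a$ be the class of the divisor where $p_a=p_0$. For an integer $k$, put
\begin{equation}\label{ell}
\ell_k:=k\psi+\sum_{a\neq 0}\theta_a .
\end{equation}
Here is our main result.

\begin{thm}\label{main}
Let $X=\Mb_{0,\K}$ have dimension $d\geq 2$.
\begin{enumerate}
\item For every $\K$, and for general $L_1,\dots,L_d\in A^1(X)$, the map
\[L_{j+1}\cdots L_{d-j}\colon A^j(X)\to A^{d-j}(X)\]
is an isomorphism for all $0\leq j\leq d/2$.
\item If $\K$ is maximal, one can take $L_k=\ell_k$. Moreover,
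\[(-1)^j\int_X\ell_{j+1}\cdots\ell_{d-j}\,u^2>0\]
for all nonzero $u\in A^j(X)$ with $\ell_j\ell_{j+1}\cdots\ell_{d-j}\,u=0$.
\end{enumerate}
\end{thm}

Write $b_j=\dim A^j(X)$, with $b_{-1}=0$.

\begin{cor}\label{wlp}
For every $\K$, multiplication by a general divisor class on $A^*(\Mb_{0,\K})$ has maximal rank in each degree. The sequence $(b_j-b_{j-1})_{0\leq j\leq d/2}$ is the Hilbert function of a graded algebra generated in degree one. In particular, $(b_j)$ is unimodal.
\end{cor}

For maximal $\K$, the inequality $b_{j-1}\leq b_j$ is the Erd\H{o}s--Ko--Rado theorem (Section~\ref{ekr}).

The products in Theorem~\ref{main}(2) turn out to be characteristic classes, and this leads to a result which does not involve moduli spaces. For a compact complex manifold $X$ of dimension $d$, set
\begin{equation}\label{omega}
p:=\frac{c_1^2-2c_2}{d+1},\qquad
\Omega_j:=\prod_{k=j+1}^{d-j}\frac{c_1+(2k-d-1)\sqrt{p}}{2}.
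\end{equation}
Pairing the factors $k$ and $d+1-k$ shows that $\Omega_j$ is a polynomial in $c_1$ and $p$, so it is a class in $A^{d-2j}(X)$. For $d-2j=1,2,3$ it is $c_1/2$, $(c_1^2-p)/4$, and $c_1(c_1^2-4p)/8$.

A \emph{simple flip} replaces a $\bP^{s-1}$ having normal bundle $\cO(-1)^{\oplus(d+1-s)}$ by a $\bP^{d-s}$ (Definition~\ref{flip}). We allow all $1\leq s\leq d$, so point blow-ups, simple flops, and the inverses of simple flips are included.

\begin{thm}\label{chern}
Let $X$ be a compact complex manifold obtained from $\bP^d$ by a finite sequence of simple flips. For $0\leq j\leq d/2$, the map $\Omega_j\colon A^j(X)\to A^{d-j}(X)$ is an isomorphism, and the form $\int_X\Omega_juv$ on $A^j(X)$ has signature
\[\sum_{i=0}^j(-1)^i(b_i-b_{i-1}).\]
\end{thm}

This is the signature that an ample class would give in Theorem~\ref{classical}. Neither $X$ nor the intermediate manifolds are assumed to be K\"ahler.

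The usual extensions of Theorem~\ref{classical} beyond ample classes concern semiample or nef classes~\cite{dCM,LZ}, so they do not apply when there are none. The Lefschetz theorem for simplicial spheres~\cite{Adi,APP} needs no positivity. However, it uses a generic system of parameters, which changes the ring. Our results hold in the cohomology ring itself.

The reason they hold is that $\Omega_j$ does not see the flips which leave $b_j$ unchanged, and each of the other flips changes the form by a term of rank one. Following a signature through flips goes back to McMullen~\cite{McM} in the projective toric case. Products of classes across a simple flop were compared by Lee, Lin, and Wang~\cite{LLW}, and Chern numbers invariant under flops were studied by Totaro~\cite{Totaro}. Polynomials vanishing on a range of set sizes are a standard tool in extremal set theory~\cite{ABS}.

We leave two questions open. We do not prove that the classes in Theorem~\ref{main}(1) can be taken to be equal, and we prove the Hodge--Riemann relations only for maximal $\K$.

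Section 2 collects the facts we need about simplicially stable spaces. In Section 3, we compare cohomology rings across a simple flip and prove Theorem~\ref{chern}. Section 4 contains the proof of the main theorem, and Section 5 works out examples.

\subsection*{Notation}
\begin{itemize}
\item Varieties are defined over $\bC$, and manifolds are connected. The presentation in~\cite{New} does not depend on the ground field, so Theorem~\ref{main}(1) and Corollary~\ref{wlp} hold for Chow rings over any field.
\item $S$ is the set of markings, $n=\#S$, and $d=n-3$. The complement of $I\subseteq S$ is $I^c$.
\item A property of a general element of a $\bQ$-vector space is one that holds on a nonempty Zariski open subset.
\item We often omit restrictions and pullbacks from the notation.
\end{itemize}

\section{Background}

\subsection{Simplicially Stable Spaces}
Throughout, $\K$ is a simplicial complex on $S$ which contains every singleton and does not contain two complementary sets. (In~\cite{BB}, such a complex is called at least triparted.) We call $\K$ \emph{maximal} if it contains one set from each complementary pair.

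\begin{definition}[\cite{BB}]\label{def}
A nodal curve of genus $0$ with smooth marked points $(p_a)_{a\in S}$ is \emph{$\K$-stable} if
\begin{itemize}
\item its automorphism group is finite,
\item the markings at any one point form a face of $\K$, and
\item the markings on any rational tail do not form a face of $\K$.
\end{itemize}
The moduli space of these curves is $\Mb_{0,\K}$.
\end{definition}

This is a smooth proper variety of dimension $d$, by \cite[Theorem 4.18]{BB} and \cite[Proposition 11.5]{MSvAX}. It has two kinds of boundary divisors. For $\{a,b\}\in\K$, there is the divisor $\Theta_{ab}$ where $p_a=p_b$. If $I,I^c\notin\K$, there is the divisor $D_I$ where a node separates $I$ from $I^c$.

For $J\notin\K$, let $\K_J$ be the complex on $J\sqcup\{*\}$ whose faces are $\{*\}$ and the faces of $\K$ contained in $J$. By \cite[Proposition 3.7]{New}, gluing gives an isomorphism
\begin{equation}\label{product}
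D_I\cong\Mb_{0,\K_I}\times\Mb_{0,\K_{I^c}}.
\end{equation}
We use the following part of Newman's theorem.

\begin{thm}[{\cite[Theorem 1.2]{New}}]\label{newman}
The ring $\CH^*(\Mb_{0,\K})$ is generated by the boundary divisors, and it maps isomorphically to the cohomology ring.
\end{thm}

\subsection{Maximal Complexes}\label{maxsec}
If $\K$ is maximal, then any two nonfaces intersect. A reducible curve has two disjoint tails, so every $\K$-stable curve is smooth, and the universal curve is a $\bP^1$-bundle. Let $\psi_a$ be the cotangent class at $p_a$, and let $\theta_{ab}:=p_a^*[p_b]$. This is $[\Theta_{ab}]$ if $\{a,b\}\in\K$, and is $0$ otherwise.

The class $[p_a]-[p_b]$ on the universal curve is pulled back from the base. Its restrictions to the sections $p_a$ and $p_b$ therefore agree, which gives
\begin{equation}\label{psitheta}
2\theta_{ab}=-\psi_a-\psi_b .
\end{equation}
With $\psi=\psi_0$ and $\theta_a=\theta_{0a}$, we get $\theta_{ab}=\psi+\theta_a+\theta_b$ for distinct $a,b\neq0$. By Theorem~\ref{newman}, the classes $\psi$ and $\theta_a$ generate $A^*(\Mb_{0,\K})$.

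The basic example is the complex $\mathcal P_J$ on $J\sqcup\{*\}$ whose faces are $\{*\}$ and the proper subsets of $J$. Placing $p_*$ at infinity identifies $\Mb_{0,\mathcal P_J}$ with the projective space of lines in $\bC^J/\bC(1,\dots,1)$. If $h$ is the hyperplane class, then for distinct $a,b\in J$ we have
\begin{equation}\label{projective}
\theta_{ab}=h,\qquad\theta_{*a}=0,\qquad\psi_*=h,\qquad\psi_a=-h.
\end{equation}
The last two equalities follow from the first two and \eqref{psitheta}.

\subsection{Blow-ups}
Let $f\colon\widetilde X\to X$ be the blow-up of a compact complex manifold along a submanifold $Z$ of codimension $c$. Let $\iota\colon E\to\widetilde X$ be the exceptional divisor, and put $\xi=-E|_E$. We allow $c=1$, in which case $f$ is an isomorphism. Recall that
\begin{equation}\label{blowupformula}
A^j(\widetilde X)=f^*A^j(X)\oplus\bigoplus_{a=1}^{c-1}\iota_*\bigl(\xi^{a-1}A^{j-a}(Z)\bigr),
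\end{equation}
and that $1,\xi,\dots,\xi^{c-1}$ is a basis of $A^*(E)$ over $A^*(Z)$. Restricting \eqref{blowupformula} to $E$ shows that a class on $\widetilde X$ comes from $X$ if and only if its restriction to $E$ comes from $Z$.

For $\K\subseteq\K'$, there is a morphism $\Mb_{0,\K}\to\Mb_{0,\K'}$ contracting the tails whose markings form a face of $\K'$ \cite[Proposition 3.9]{MSvAX}. The next lemma is \cite[Corollary 3.5]{Hassett} in the setting of complexes, and it appears in~\cite{NP} for maximal $\K'$.

\begin{lemma}\label{oneface}
Suppose $\K'=\K\sqcup\{I\}$. Then $f\colon\Mb_{0,\K}\to\Mb_{0,\K'}$ is the blow-up of the locus $Z\cong\Mb_{0,\K_{I^c}}$ where the points of $I$ coincide. The exceptional divisor is $D_I\cong\bP^{\#I-2}\times Z$.
\end{lemma}
\begin{proof}
Because $I$ is a maximal face of $\K'$, a family of $\K'$-stable curves on which the sections in $I$ agree is the same as a family of $\K_{I^c}$-stable curves. Thus $Z\cong\Mb_{0,\K_{I^c}}$ is smooth of codimension $\#I-1$. Every proper subset of $I$ is in $\K$, so $\K_I=\mathcal P_I$, and \eqref{product} describes $D_I$. The two stability conditions agree away from $D_I$ and $Z$, so $f$ is an isomorphism there.

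Let $\tau$ be a local equation of $D_I$. Let $x$ be a fiber coordinate on the contracted family which vanishes at the image of the tail. The points of $I$ then lie at $x=\tau z_a$, where the functions $z_a$ record their positions on the tail. The $z_a$ are nowhere all equal. Hence the ideal of $Z$ pulls back to
\[(\tau z_a-\tau z_b: a,b\in I)=(\tau),\]
and $f$ factors through the blow-up. Over a point of $Z$, the induced map is $(z_a)\mapsto[z_a-z_b]$, which is the identification $\Mb_{0,\mathcal P_I}=\bP^{\#I-2}$. The map to the blow-up is therefore a bijective birational morphism of smooth varieties, so it is an isomorphism.
\end{proof}

\begin{lemma}\label{center}
In Lemma~\ref{oneface}, $Z$ is projective, and $A^1(\Mb_{0,\K'})\to A^1(Z)$ is surjective.
\end{lemma}
\begin{proof}
We have $\K_{I^c}\subseteq\mathcal P_{I^c}$. Add the missing faces one at a time, in order of size. Lemma~\ref{oneface} then presents $Z$ as an iterated blow-up of a projective space.

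The boundary divisors of $Z$ are the $\Theta_{ab}$ for faces $\{a,b\}\subseteq I^c$ and the $D_J$ for nonfaces $J\subsetneq I^c$. For such a $J$, the set $J^c$ strictly contains $I$, so $J,J^c\notin\K'$. Thus each boundary divisor of $Z$ is, as a set, the intersection of $Z$ with the boundary divisor of $\Mb_{0,\K'}$ of the same name. A positive multiple of its class is therefore a restriction. These classes span $A^1(Z)$ by Theorem~\ref{newman}.
\end{proof}

\section{Simple Flips}

\begin{definition}\label{flip}
Let $X^-$ and $X^+$ be compact complex manifolds of dimension $d$, and let $1\leq s\leq d$. A \emph{simple flip of index $s$} from $X^-$ to $X^+$ consists of
\begin{itemize}
\item submanifolds $Z^-\cong\bP^{s-1}$ of $X^-$ and $Z^+\cong\bP^{d-s}$ of $X^+$, and
\item a common blow-up $f_\pm\colon\widetilde X\to X^\pm$ along $Z^\pm$,
\end{itemize}
such that both blow-ups have exceptional divisor $E=Z^-\times Z^+$, on which $f_\pm$ are the projections.
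\end{definition}

The inverse is a simple flip of index $r:=d+1-s$. Let $\alpha$ and $\beta$ be the hyperplane classes of $Z^-$ and $Z^+$, and let $\iota\colon E\to\widetilde X$ be the inclusion. Then $E|_E=-\alpha-\beta$. Pushing forward $\cO_E(-E)$ shows that $Z^-$ and $Z^+$ have normal bundles $\cO(-\alpha)^{\oplus r}$ and $\cO(-\beta)^{\oplus s}$. Put
\[\sigma_j:=\sum_{a+b=j-1}(-\alpha)^a\beta^b\in A^{j-1}(E),\]
with $\sigma_0=0$. Note that $(\alpha+\beta)\sigma_j=\beta^j-(-\alpha)^j$.

\begin{definition}
Let $R^j$ be the space of triples $(u^-,u^+,\lambda)\in A^j(X^-)\oplus A^j(X^+)\oplus\bQ$ such that
\begin{equation}\label{matched}
u^-|_{Z^-}=\lambda(-\alpha)^j,\qquad u^+|_{Z^+}=\lambda\beta^j,\qquad
f_+^*u^+-f_-^*u^-=-\lambda\,\iota_*\sigma_j .
\end{equation}
We call $\lambda$ the \emph{weight} of the triple.
\end{definition}

\begin{lemma}\label{ring}
\mbox{}
\begin{enumerate}
\item $\bigoplus_jR^j$ is a graded ring under componentwise multiplication.
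\item If $(u^-,u^+,\lambda)\in R^d$, then $\int_{X^+}u^+=\int_{X^-}u^-+(-1)^s\lambda$.
\item The projection $R^j\to A^j(X^-)$ is an isomorphism for $j<s$, and the projection $R^j\to A^j(X^-)\oplus\bQ$ is an isomorphism for $j\geq s$.
\item The projection $R^j\to A^j(X^+)$ is an isomorphism for $j\leq d-s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(u^-,u^+,\lambda)\in R^i$ and $(v^-,v^+,\mu)\in R^j$. The first two conditions of \eqref{matched} pass to the product. For the third, we compute on $\widetilde X$:
\begin{align*}
u^+v^+-u^-v^-&=(u^+-u^-)v^++u^-(v^+-v^-)\\
&=-\lambda\mu\,\iota_*\bigl(\sigma_i\beta^j+(-\alpha)^i\sigma_j\bigr)
=-\lambda\mu\,\iota_*\sigma_{i+j}.
\end{align*}
This proves (1). Part (2) holds because $\int_E\sigma_d=(-1)^{s-1}$.

For (3), suppose $u^-$ and $\lambda$ satisfy the first condition of \eqref{matched}. The class $f_-^*u^--\lambda\iota_*\sigma_j$ restricts on $E$ to
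\[\lambda(-\alpha)^j+\lambda(\alpha+\beta)\sigma_j=\lambda\beta^j .\]
It is therefore equal to $f_+^*u^+$ for a unique $u^+$, and $(u^-,u^+,\lambda)\in R^j$. So $R^j$ is the space of pairs $(u^-,\lambda)$ satisfying the first condition. If $j<s$, this condition determines a unique $\lambda$ for each $u^-$. If $j\geq s$, it is vacuous. The same argument starting from $X^+$ proves (4).
\end{proof}

\begin{lemma}\label{weights}
We have
\[\bigl(c_1(X^-),c_1(X^+),d+1-2s\bigr)\in R^1\quad\text{and}\quad\bigl(p(X^-),p(X^+),1\bigr)\in R^2 .\]
\end{lemma}
\begin{proof}
Recall that $p=2\ch_2/(d+1)$ and $r+s=d+1$. By the Euler sequence, $T_{X^-}|_{Z^-}$ has Chern character $se^{\alpha}+re^{-\alpha}-1$. Hence $c_1$ restricts to $(r-s)(-\alpha)$ and $p$ restricts to $\alpha^2$. In the same way, they restrict on $Z^+$ to $(r-s)\beta$ and $\beta^2$.

For a blow-up whose center has normal bundle $N$, there is an exact sequence
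\[0\to T_{\widetilde X}\to f^*T_X\to\iota_*\bigl(f^*N/\cO_E(E)\bigr)\to0;\]
see \cite[Lemma 15.4]{Fulton}. Apply this to $f_+$ and $f_-$, and use Riemann--Roch for the embedding $\iota$~\cite{AH}. We get
\[f_+^*\ch(T_{X^+})-f_-^*\ch(T_{X^-})
=\iota_*\Bigl((se^{-\beta}-re^{-\alpha})\bigl(1+\tfrac{\alpha+\beta}2+\cdots\bigr)\Bigr).\]
The term of degree one is $-(r-s)\iota_*\sigma_1$. The term of degree two is
\[\iota_*\Bigl(r\alpha-s\beta+\tfrac{s-r}2(\alpha+\beta)\Bigr)=-\tfrac{d+1}2\,\iota_*\sigma_2 .\]
These give the last condition of \eqref{matched} for $c_1$ and for $p$.
\end{proof}

For $0\leq j\leq d/2$, define
\[Q_j(u,v):=\int_X\Omega_juv\quad\text{on }A^j(X),\qquad\text{and}\qquad\phi_j(s):=\prod_{k=j+1}^{d-j}(k-s).\]
We have $\phi_j(s)>0$ for integers $s\leq j$, and $\phi_j(s)=0$ for integers $j<s\leq d-j$.

\begin{prop}\label{invariance}
Suppose there is a simple flip of index $s\leq(d+1)/2$ from $X^-$ to $X^+$, and let $0\leq j\leq d/2$.
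\begin{enumerate}
\item If $s>j$, then $(A^j(X^+),Q_j)$ is isometric to $(A^j(X^-),Q_j)$.
\item If $s\leq j$, then $(A^j(X^+),Q_j)$ is isometric to the orthogonal sum of $(A^j(X^-),Q_j)$ and a line on which the form is definite of sign $(-1)^s$.
\end{enumerate}
\end{prop}
\begin{proof}
Substituting $c_1=d+1-2s$ and $p=1$ in \eqref{omega} gives $\phi_j(s)$. Lemmas~\ref{ring}(1) and~\ref{weights} thus show that
\[\bigl(\Omega_j(X^-),\Omega_j(X^+),\phi_j(s)\bigr)\in R^{d-2j}.\]
For $(u^-,u^+,\lambda)$ and $(v^-,v^+,\mu)$ in $R^j$, Lemma~\ref{ring}(1,2) now gives
\[Q_j(u^+,v^+)=Q_j(u^-,v^-)+(-1)^s\phi_j(s)\lambda\mu .\]
The hypotheses imply $j+s\leq d$, so $R^j\cong A^j(X^+)$. If $s>j$, then $R^j\cong A^j(X^-)$ and $\phi_j(s)=0$. If $s\leq j$, then $R^j\cong A^j(X^-)\oplus\bQ$ and $\phi_j(s)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{chern}]
By Poincar\'e duality, the theorem says that $Q_j$ is nondegenerate with the stated signature. On $\bP^d$ we have $c_1=(d+1)h$ and $p=h^2$. So $\Omega_j=\phi_j(0)h^{d-2j}$, and the statement holds.

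It remains to show that the statement holds on one side of a simple flip if and only if it holds on the other. After inverting the flip if necessary, we may assume $s\leq(d+1)/2$ and apply Proposition~\ref{invariance}. The two forms have radicals of the same dimension. If $s>j$, then the signature and $b_0,\dots,b_j$ are unchanged. If $s\leq j$, then the signature changes by $(-1)^s$. In that case $b_s,\dots,b_j$ increase by one and $b_0,\dots,b_{s-1}$ are unchanged, so $\sum_{i\leq j}(-1)^i(b_i-b_{i-1})$ also changes by $(-1)^s$.
\end{proof}

\begin{rmk}
If $d$ is odd, then $c_1$ divides every $\Omega_j$. For $X$ as in Theorem~\ref{chern}, multiplication by the canonical class is then injective on $A^j(X)$ for all $j<d/2$.
\end{rmk}

\section{Proof of Theorem~\ref{main}}
Assume $d\geq2$. We start with a maximal complex $\K$ and a marking $0\in S$. Let
\[\cL:=\{T\subseteq S\setminus\{0\}: T\cup\{0\}\in\K\}\]
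be the link of $0$. Given a polynomial $F$ in the variables $\psi$ and $\theta_a$, and a set $T\subseteq S\setminus\{0\}$, let $F(T)$ be the value of $F$ at
\[\psi=1,\qquad\theta_a=-1\text{ for }a\in T,\qquad\theta_a=0\text{ for }a\notin T .\]
For example, $\ell_k(T)=k-\#T$.

That the spaces for maximal complexes are connected by flips is due to Nekrasov and Panina~\cite{NP}. We use these flips to compute intersection numbers.

\begin{prop}\label{integral}
Let $\K$ be maximal. Then $X=\Mb_{0,\K}$ is obtained from $\bP^d$ by simple flips, and the following hold.
\begin{enumerate}
\item If $F$ is homogeneous of degree $d$, then
\[\int_XF=\sum_{T\in\cL}(-1)^{\#T}F(T).\]
\item For $0\leq j\leq d/2$,
\[b_j=\#\{T\in\cL:\#T\leq j\}-\#\{T\in\cL:\#T>d-j\}.\]
\item We have $c_1=(d+1)\psi+2\sum_a\theta_a$ and $p=\psi^2$. Hence $\Omega_j=\ell_{j+1}\cdots\ell_{d-j}$.
\end{enumerate}
\end{prop}
\begin{proof}
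We induct on the number of faces of $\cL$. If $\cL=\{\emptyset\}$, then $\K=\mathcal P_{S\setminus\{0\}}$. By \eqref{projective}, $X=\bP^d$, $\psi=h$, and $\theta_a=0$, so all the claims hold.

Otherwise, choose a maximal face $T\neq\emptyset$ of $\cL$. Put $s=\#T$, $J=T\cup\{0\}$, and $I=J^c$. Then $J$ is a maximal face of $\K$. By maximality of $\K$, the set $I$ is a nonface all of whose proper subsets are faces. In particular $\#I\geq2$, so $1\leq s\leq d$. Set
\[\K^\circ:=\K\setminus\{J\},\qquad\K^-:=\K^\circ\cup\{I\}.\]
Then $\K^-$ is a maximal complex with link $\cL\setminus\{T\}$.

Apply Lemma~\ref{oneface} to $\K^\circ\subset\K^-$ and to $\K^\circ\subset\K$. This shows that $\Mb_{0,\K^\circ}$ is the common blow-up in a simple flip of index $s$ from $X^-=\Mb_{0,\K^-}$ to $X^+=X$. The center $Z^-=\Mb_{0,\mathcal P_J}$ is where the points of $I$ coincide, and $Z^+=\Mb_{0,\mathcal P_I}$ is where the points of $J$ coincide. By \eqref{psitheta} and \eqref{projective}, our generators restrict as follows:
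\[
\begin{array}{c|ccc}
&\psi&\theta_a\ (a\in T)&\theta_a\ (a\in I)\\\hline
Z^-&-\alpha&\alpha&0\\
Z^+&\beta&-\beta&0
\end{array}
\]

Let $y$ be one of the generators, and let $y^\pm$ be its class on $X^\pm$. The table says that $(y^-,y^+,y(T))$ satisfies the first two conditions of \eqref{matched}. The two universal families agree away from $E$, so $f_+^*y^+-f_-^*y^-$ is a multiple of $E$. Its restriction to $E$ is $y(T)(\alpha+\beta)$, and $\alpha+\beta\neq0$ because $d\geq2$. The multiple is therefore $-y(T)$, and $(y^-,y^+,y(T))\in R^1$. By Lemma~\ref{ring}(1), we get
\begin{equation}\label{lift}
(F^-,F^+,F(T))\in R^j
\end{equation}
for every homogeneous polynomial $F$ of degree $j$.

Now (1) follows from \eqref{lift}, Lemma~\ref{ring}(2), and induction. For (2), the blow-up formula gives
\[b_j(X^+)-b_j(X^-)=b_j(\bP^{d-s})-b_j(\bP^{s-1}).\]
This is $1$ if $s\leq j$, is $-1$ if $s>d-j$, and is $0$ otherwise.

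For (3), the polynomials $(d+1)\psi+2\sum_a\theta_a$ and $\psi^2$ have weights $d+1-2s$ and $1$ in \eqref{lift}. These are the weights of $c_1$ and $p$ in Lemma~\ref{weights}. Since $u^+$ is determined by $u^-$ and $\lambda$, the two identities pass from $X^-$ to $X^+$. Substituting $\psi$ for $\sqrt p$ in \eqref{omega} turns the $k$-th factor into $\ell_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
For $i\geq0$, let $P_i$ be the space of functions $\cL\to\bQ$ of the form $T\mapsto F(T)$, with $F$ homogeneous of degree $i$. Set $P_{-1}=0$. For $U\in\cL$, let $x_U$ be the indicator function of $\{T:U\subseteq T\}$. Then $P_i$ is spanned by the $x_U$ with $\#U\leq i$. These functions are triangular with respect to inclusion. Hence
\begin{equation}\label{interpolate}
\begin{gathered}
\text{every function on }\{T\in\cL:\#T\leq i\}\\
\text{extends to a unique element of }P_i .
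\end{gathered}
\end{equation}

If $F$ vanishes on $\cL$, then $\int_XFG=0$ for all $G$ of complementary degree, by Proposition~\ref{integral}(1). The classes $\psi$ and $\theta_a$ generate $A^*(X)$, so the class of $F$ is zero by Poincar\'e duality. We therefore have well defined maps $P_i\to A^i(X)$, which we write as $u\mapsto[u]$.

Fix $0\leq j\leq d/2$, and define
\[W:=\{u\in P_j: u(T)=0\text{ whenever }\#T>d-j\}.\]
By \eqref{interpolate} and Proposition~\ref{integral}(2), we have $\dim W\geq b_j$. The polynomial $\Omega_j=\ell_{j+1}\cdots\ell_{d-j}$ has value $\phi_j(\#T)$ at $T$, and this is zero for $j<\#T\leq d-j$. So for $u\in W$ and $v\in P_j$, Proposition~\ref{integral}(1) reads
\begin{equation}\label{diagonal}
\int_X\Omega_j[u][v]=\sum_{\substack{T\in\cL\\ \#T\leq j}}(-1)^{\#T}\phi_j(\#T)\,u(T)v(T).
\end{equation}
Every $\phi_j(\#T)$ in this sum is positive.

Suppose $u\in W$ and $\Omega_j[u]=0$. The values of $v$ in \eqref{diagonal} can be chosen freely, so $u$ vanishes on all faces of size at most $j$. Thus $u=0$ by \eqref{interpolate}. This shows that the composition
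\[W\longrightarrow A^j(X)\xrightarrow{\ \Omega_j\ }A^{d-j}(X)\]
is injective. Since $\dim W\geq b_j=b_{d-j}$, both maps are isomorphisms. This proves the first claim.

For the second, take a nonzero class in $A^j(X)$ which is killed by $\ell_j\Omega_j$, and write it as $[u]$ with $u\in W$. For $w\in P_{j-1}$, apply \eqref{diagonal} to the function $v(T)=(j-\#T)w(T)$, whose class is $\ell_j[w]$. We obtain
\[0=\sum_{\substack{T\in\cL\\ \#T\leq j-1}}(-1)^{\#T}(j-\#T)\,\phi_j(\#T)\,u(T)w(T).\]
By \eqref{interpolate} for $i=j-1$, the function $u$ vanishes on all faces of size less than $j$. It is nonzero, so it does not vanish on all faces of size $j$. Taking $v=u$ in \eqref{diagonal} gives
\begin{equation}\label{squares}
(-1)^j\int_X\Omega_j[u]^2=(d-2j)!\sum_{\substack{T\in\cL\\ \#T=j}}u(T)^2>0,
\end{equation}
as required.
\end{proof}

We now pass to arbitrary complexes. Say that a smooth proper variety $X$ of dimension $d$ has the \emph{mixed Lefschetz property} if, for every $0\leq j\leq d/2$, some product of $d-2j$ classes in $A^1(X)$ gives an isomorphism $A^j(X)\to A^{d-j}(X)$. This is the nonvanishing of a determinant, so it then holds for a general tuple of classes.

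The limiting argument in the next proof is modeled on the one used for ample classes on blow-ups; see~\cite{Ito} and~\cite{AHK}.

\begin{prop}\label{blowup}
Let $X$ be a smooth proper variety with the mixed Lefschetz property. Let $Z\subset X$ be a smooth projective subvariety, and suppose that some class in $A^1(X)$ is ample on $Z$. Then the blow-up $\widetilde X$ of $X$ along $Z$ has the mixed Lefschetz property.
\end{prop}
\begin{proof}
We may assume that $Z$ has codimension $c\geq2$. Fix $j$, and put $m=d-2j$. Let $Y=Z\times\bP^{c-2}$, which has dimension $d-2$, and let $h$ be the hyperplane class of the second factor. For $L_1,\dots,L_m\in A^1(X)$, consider the forms
\begin{align*}
B(u,v)&=\int_XL_1\cdots L_m\,uv&&\text{on }A^j(X),\\
B'(u,v)&=\int_Y(L_1+h)\cdots(L_m+h)\,uv&&\text{on }A^{j-1}(Y).
\end{align*}
The form $B$ is nondegenerate for a general tuple by assumption. If all the $L_i$ equal one class which is ample on $Z$, then $B'$ is nondegenerate by the hard Lefschetz theorem for $Y$. So $B'$ is also nondegenerate for a general tuple. Fix a tuple for which both are nondegenerate.

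Let $\widetilde B$ be the form on $A^j(\widetilde X)$ defined by $\prod_i(L_i-\epsilon E)$. We show that it is nondegenerate for small rational $\epsilon>0$. Write $V_0,\dots,V_{c-1}$ for the summands in \eqref{blowupformula}, and write $z_{(a)}:=\iota_*(\xi^{a-1}z)\in V_a$ for $a\geq1$. Let $e_i$ be the $i$-th elementary symmetric polynomial in $L_1,\dots,L_m$. For $u,v\in V_0$ and $a,b\geq1$, we have
\begin{align*}
\widetilde B(u,v)&=B(u,v)-\sum_{i=1}^m\epsilon^i\int_E\xi^{i-1}e_{m-i}\,uv,\\
\widetilde B(u,z_{(b)})&=\sum_{i=0}^m\epsilon^i\int_E\xi^{i+b-1}e_{m-i}\,uz,\\
\widetilde B(z_{(a)},z'_{(b)})&=-\sum_{i=0}^m\epsilon^i\int_E\xi^{i+a+b-1}e_{m-i}\,zz'.
\end{align*}
In each integrand, every factor other than $\xi$ comes from $Z$. The pushforward of $\xi^k$ to $Z$ is $0$ for $k<c-1$ and is $1$ for $k=c-1$.

Extend scalars to $\mathbb R$, and rescale $V_a$ by $\epsilon^{a-c/2}$ for each $a\geq1$. The first line is $B(u,v)+O(\epsilon^c)$, and the second becomes $O(\epsilon^{c/2})$. In the third, the $i$-th term now has coefficient $\epsilon^{i+a+b-c}$, and it vanishes if this exponent is negative. So as $\epsilon\to0$, only the term with $i=c-a-b$ survives, if there is one. The limit is
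\[-\int_Y\Bigl(\sum_{i=0}^me_{m-i}h^i\Bigr)(zh^{a-1})(z'h^{b-1})=-B'(zh^{a-1},z'h^{b-1}).\]
The map $z_{(a)}\mapsto zh^{a-1}$ identifies $V_1\oplus\dots\oplus V_{c-1}$ with $A^{j-1}(Y)$. Hence the rescaled form tends to $B\oplus(-B')$, which is nondegenerate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
We show that $\Mb_{0,\K}$ has the mixed Lefschetz property, by descending induction on the number of faces of $\K$. If $\K$ is maximal, this is part (2).

Otherwise, choose $I$ minimal with $I,I^c\notin\K$. If $I'\subsetneq I$, then $(I')^c\notin\K$, and so $I'\in\K$ by minimality. Thus $\K'=\K\sqcup\{I\}$ is a simplicial complex, and it contains no two complementary sets. By Lemmas~\ref{oneface} and~\ref{center}, Proposition~\ref{blowup} applies to $\Mb_{0,\K}\to\Mb_{0,\K'}$. This completes the induction.

For each $j$, the tuples $(L_1,\dots,L_d)$ for which $L_{j+1}\cdots L_{d-j}$ is an isomorphism therefore form a nonempty Zariski open set. We take the intersection of these sets.
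\end{proof}

\begin{proof}[Proof of Corollary~\ref{wlp}]
For $d\leq1$, the space is a point or $\bP^1$, so assume $d\geq2$. If $j<d/2$, then a general $L\in A^1$ is a factor of a product which is injective on $A^j$. Hence $L\colon A^j\to A^{j+1}$ is injective for $j<d/2$. By Poincar\'e duality, it is surjective for $j\geq(d-1)/2$. As in~\cite{Stanley}, the algebra $A^*/LA^*$ then has the stated Hilbert function. It is generated in degree one by Theorem~\ref{newman}.
\end{proof}

\section{Examples}

\subsection{Blow-ups of $\bP^d$ at Points}
Let $X$ be the blow-up of $\bP^d$ at finitely many points, with $d\geq2$. Let $H$ be the hyperplane class, and let $E_i$ be the exceptional divisors. Each blow-up is a simple flip of index $1$, so the proof of Proposition~\ref{invariance} gives
\[\int_X\Omega_1\Bigl(aH-\sum_im_iE_i\Bigr)^2=(d-2)!\,\Bigl((d-1)a^2-\sum_im_i^2\Bigr).\]
Up to a constant, this is the pairing used by Dolgachev~\cite{Dolgachev} and Mukai~\cite{Mukai} to study Cremona transformations. Thus the forms $Q_j$ express this pairing in terms of Chern classes and extend it to higher codimension.

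The terms of $\Omega_j$ involving $p$ cannot be dropped. For example, the blow-up of $\bP^6$ at eight points has $\int c_1^6=7^6-8\cdot5^6<0$, while $\int\Omega_0=6!$.

\subsection{The Fano Plane}\label{fano}
Let $S$ be the seven points of the Fano plane, and let $\K$ consist of the subsets which contain no line. Any two lines meet, and every $2$-coloring of $S$ has a monochromatic line. So $\K$ is maximal, and $X=\Mb_{0,\K}$ is a fourfold.

We claim that $X$ has no nonzero nef divisor class. For a line $\Lambda$, let $C_\Lambda$ be the curve on which the four points outside $\Lambda$ coincide. By \eqref{projective}, $\psi_a\cdot C_\Lambda$ is $-1$ if $a\in\Lambda$ and is $1$ otherwise. Next, let $C_a$ be the curve obtained by moving $p_a$ while the other points stay fixed and distinct. Then $\psi_a\cdot C_a=-2$, and $\psi_b\cdot C_a=0$ for $b\neq a$. The $\psi_a$ span $A^1(X)$, and each point lies on three of the seven lines. Hence
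\[2\sum_\Lambda C_\Lambda+\sum_aC_a\equiv0 .\]
A nef class must then have degree zero on every $C_a$, which forces it to be zero.

The link $\cL$ has $6$ vertices, $12$ edges, and $4$ triangles. By Proposition~\ref{integral}(2),
\[(b_0,\dots,b_4)=(1,7,15,7,1).\]
Although no $\ell_k$ is nef, Theorem~\ref{main} shows that $\int_X\ell_2\ell_3uv$ has one positive and six negative eigenvalues on $A^1(X)$. The proof also identifies the kernel of $\ell_2$ on $A^2(X)$. It is the $8$-dimensional space of functions on the edges of $\cL$ which sum to zero around each triangle. By \eqref{squares}, the intersection form on this space is the sum of the squares of the values.

\subsection{Toric Varieties of Bier Spheres}
Suppose that $\K$ is maximal and $\{0,1\}\notin\K$. Placing $p_0$ at $\infty$ and $p_1$ at $0$ presents $\Mb_{0,\K}$ as the quotient by $\mathbb G_m$ of a torus invariant open subset of $(\bP^1)^{d+1}$. It is therefore a toric variety.

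The link $\cL$ can be any simplicial complex on the other $d+1$ markings except the full simplex; it need not contain every singleton. The sets which may collide with $p_1$ form the Alexander dual of $\cL$. So the fan realizes the Bier sphere of $\cL$, and $\Mb_{0,\K}$ is the canonical toric manifold of $\cL$ studied in~\cite{LTZ}.

The face ring of a Bier sphere satisfies hard Lefschetz after reduction by a generic system of parameters~\cite{Murai}. Theorem~\ref{main}(2) gives the mixed hard Lefschetz theorem and Hodge--Riemann relations for the system of parameters coming from the fan, whether or not the fan is polytopal.

\subsection{Erd\H{o}s--Ko--Rado}\label{ekr}
Let $\K$ be maximal, and let $f_i$ be the number of faces of $\cL$ of size $i$. Among the nonfaces of $\K$ of size $j+1$, there are $\binom{n-1}j-f_j$ which contain $0$. Taking complements shows that there are $f_{d+1-j}$ which do not. For $j\leq d/2$, Proposition~\ref{integral}(2) gives
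\[b_j-b_{j-1}=f_j-f_{d+1-j}=\binom{n-1}{j}-\#\{I\notin\K:\#I=j+1\}.\]

Now let $\mathcal F$ be a family of pairwise intersecting $k$-subsets of $S$, with $2\leq k<n/2$. Add to $\mathcal F$ all subsets of size $n-1$, and extend the result to a maximal intersecting family. This family contains no singleton, so it is the set of nonfaces of a maximal complex $\K$. Taking $j=k-1$, we find that $b_{j-1}\leq b_j$ implies
\[\#\mathcal F\leq\binom{n-1}{k-1},\]
which is the theorem of Erd\H{o}s, Ko, and Rado~\cite{EKR}. Conversely, their theorem implies the inequalities $b_{j-1}\leq b_j$ for maximal $\K$. Theorem~\ref{main}(2) realizes the difference between the two sides of their bound, for the nonfaces of $\K$ of size $k$, as the dimension of a space of primitive classes on $\Mb_{0,\K}$.

\end{document}
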